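\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\lrg}{\longrightarrow}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\shA}{\mathcal{A}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\de}{\partial}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\contr}{{\mspace{1mu}\lrcorner\mspace{1.5mu}}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\Art}{\mathbf{Art}}
\newcommand{\Cf}{C^\cdot_{f_*}}

\begin{document}

\title[Semiregularity without the K\"ahler hypothesis]{Semiregularity and obstructions to deforming holomorphic maps without the K\"ahler hypothesis}
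\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Iacono's semiregularity theorem to holomorphic maps of arbitrary compact complex manifolds. All obstructions are annihilated by the Dolbeault classes that survive to an explicit page of the Fr\"olicher spectral sequence of the codomain. We also determine exactly the dimensions in which the whole semiregularity map always annihilates all obstructions. In particular, Bloch's map fails to do so for a smooth curve and for a smooth surface in a compact fourfold.
\end{abstract}

\maketitle

{\bf Keywords.} Semiregularity map, obstruction theory, non-K\"ahler manifolds, Fr\"olicher spectral sequence.

\section{Introduction}

The natural obstruction space of a deformation problem is often much larger than the span of the obstructions that really occur. Linear maps that vanish on obstructions detect this difference. They give lower bounds for the dimension of moduli spaces, and they are the starting point for reduced virtual classes.

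Recall that an obstruction space $V$ for a functor of Artin rings assigns a class in $V\otimes J$ to each small extension $0\to J\to B\to A\to 0$ and each object over $A$. The class vanishes exactly when the object lifts to $B$. The \emph{curvilinear} obstructions are those of the extensions $\C[x]/(x^{k+1})\to\C[x]/(x^k)$. They suffice to test smoothness, but they need not span the other obstructions \cite{FM}.

For a submanifold $X$ of codimension $p$ in a projective manifold $Y$, S.~Bloch \cite{Bloch} constructed the semiregularity map
$$
H^1(X,N_{X|Y})\lrg H^{p+1}(Y,\Omega_Y^{p-1})
$$
and showed that it annihilates the curvilinear obstructions to embedded deformations. H.~Clemens \cite{Clemens} and M.~Manetti \cite{Manetti} proved that it annihilates all obstructions when $Y$ is compact K\"ahler.

For a holomorphic map $f:X\to Y$ of compact manifolds, E.~Horikawa \cite{Horikawa} showed that the obstructions to deforming $f$ with fixed codomain lie in $H^2(\Cf)$, where $\Cf$ is the cone of $f_*:A_X^{0,*}(\Theta_X)\to A_X^{0,*}(f^*\Theta_Y)$. Curvilinear obstructions were treated in great generality by R.-O.~Buchweitz and H.~Flenner \cite{BF}. Put $n=\dim X$ and $p=\dim Y-\dim X$. D.~Iacono \cite{Iacono} proved that the semiregularity map
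$$
\sigma:H^2(\Cf)\lrg H^{p+1}(Y,\Omega_Y^{p-1})=H^{n-1}(Y,\Omega_Y^{n+1})^\vee
$$
annihilates all obstructions if $X$ and $Y$ are K\"ahler, or bimeromorphic to K\"ahler manifolds.

Later results concern the composition of semiregularity maps with the natural map to $\mathbb{H}^{2p}(Y,\Omega_Y^{<p})$. This composition annihilates all obstructions for zero loci of regular sections of algebraic vector bundles (Iacono and Manetti \cite{IM}), for perfect complexes and proper maps in the algebraic category (J.~P.~Pridham \cite{Pridham}), and for coherent analytic sheaves with a finite locally free resolution (R.~Bandiera, E.~Lepri and Manetti \cite{BLM}). By duality, the composition sees only those classes of $H^{n-1}(Y,\Omega_Y^{n+1})$ that come from closed forms. Thus it gives back $\sigma$ only when all the Fr\"olicher differentials vanish in this bidegree. Conditions of the same kind appear in the work of X.~Wan and W.~Xia \cite{WX} on deformations of complex structures.

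In this paper we treat forms that are not closed. Let $Z_r\subset H^{n-1}(Y,\Omega_Y^{n+1})$ be the space of classes that survive to the page $E_r$ of the Fr\"olicher spectral sequence of $Y$, and let
$$
\sigma_r:H^2(\Cf)\lrg Z_r^\vee
$$
be induced by $\sigma$. For $r\le 1$ we put $\sigma_r=\sigma$. Our main theorem has no hypothesis on $X$ or $Y$ (Theorem~\ref{teo main}).

\begin{teoA}
Let $f:X\to Y$ be a holomorphic map of compact complex manifolds, and let
$$
r=\min\left\{\,n+1,\ p,\ \lfloor \dim Y/2\rfloor,\ \dim H^1(\Cf),\ \dim\ker\sigma\,\right\}.
$$
Then $\sigma_r$ annihilates all obstructions to deforming $f$ with fixed codomain.
\end{teoA}

If $Y$ is K\"ahler, then $\sigma_r=\sigma$ and we recover Iacono's theorem, for any $X$. The first three numbers in the minimum correspond to closed forms, and this part of Theorem~A is the counterpart for holomorphic maps of the results just quoted. The last two allow forms that are not closed.

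It is natural to ask whether $\sigma$ itself always annihilates all obstructions. We answer this for every pair of dimensions (Theorem~\ref{teo range}).

\begin{teoB}
Fix $n$ and $p$. The map $\sigma$ annihilates all obstructions, for every holomorphic map from a compact complex $n$-fold to a compact complex $(n+p)$-fold, if and only if
$$
n=0,\qquad\text{or}\qquad p\le 1,\qquad\text{or}\qquad n+p\le 3.
$$
In all other cases there is a counterexample in which $f$ is the inclusion of a projective submanifold, so that $\sigma$ is Bloch's map.
\end{teoB}

Moreover, no fixed page works in all dimensions, and the bound $n+1$ is optimal for every $n\ge 1$ (Theorem~\ref{teo pages}).

\begin{teoC}
For every $n\ge1$ there are a compact complex manifold $Y$ and an $n$-dimensional abelian variety $X\subset Y$ such that $\sigma_n$ does not annihilate all obstructions.
\end{teoC}

Theorems A and B give the least page that works for a pair $(n,p)$ whenever $n\le 1$, $p\le 2$ or $n+p\le 5$. We do not determine it for each of the remaining pairs.

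To prove Theorem~A, we integrate a form of $Y$ over a differentiable extension of the semiuniversal family. This gives an equation $g$ of the base, whose derivatives lie in a power of the ideal of the base. The Brian\c{c}on--Skoda theorem then shows that $g$ is not a minimal equation. The use of such extensions, and of integrals as potentials, goes back to Clemens \cite{Clemens,Clemens2}. The link between curvilinear obstructions and integral dependence is in \cite{BF}; see also the cone reduction of Y.-H.~Kiem and J.~Li \cite{KL}. The examples in Theorems B and C are built from one polynomial that does not belong to its Jacobian ideal.

\section{Notation}

The ground field is $\C$. We write $\Art$ for the category of local Artinian $\C$-algebras with residue field $\C$, and $\m_A$ for the maximal ideal of $A$. An extension $0\to J\to B\to A\to0$ is \emph{small} if $\m_BJ=0$.

For a complex manifold $X$, we denote by $\Theta_X$ the holomorphic tangent bundle, by $\shA_X^{i,j}$ the sheaf of differentiable $(i,j)$-forms and by $A_X^{i,j}$ its space of global sections. The Hodge filtration is $F^aA_X^k=\bigoplus_{i\ge a}A_X^{i,k-i}$.

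Throughout, $f:X\to Y$ is a holomorphic map of compact connected complex manifolds, $n=\dim X$ and $p=\dim Y-n$. In deformations of $f$, the codomain is fixed and the domain may vary. The cone $\Cf$ is given by
$$
C^i_{f_*}=A_X^{0,i}(\Theta_X)\oplus A_X^{0,i-1}(f^*\Theta_Y),\qquad D(l,e)=(\debar l,\ f_*l-\debar e).
$$

Let $r\ge1$, and let $\omega$ be a form such that
\begin{equation}\label{eq Zr}
\omega\in F^{n+1}A_Y^{2n},\qquad d\omega\in F^{n+1+r}A_Y^{2n+1}.
\end{equation}
Its component $\omega^{n+1,n-1}$ is $\debar$-closed, and we call its Dolbeault class $[\omega]$. These classes form the space $Z_r$. Thus $Z_1=H^{n-1}(Y,\Omega_Y^{n+1})$, and $Z_r$ consists of the classes on which the Fr\"olicher differentials $d_1,\dots,d_{r-1}$ vanish.

Finally, $E$ denotes the elliptic curve $\C/\Z[i]$.

\section{The semiregularity map}\label{sec semireg}

The definition of $\sigma$ in \cite{Iacono} does not need a metric. Contraction with a form $\omega$ on $Y$ is defined by $(\phi\, f^*\chi)\contr\omega=\phi\wedge f^*(\chi\contr\omega)$, where $\phi$ is a form on $X$ and $\chi$ is a local section of $\Theta_Y$. If $\omega$ has type $(n+1,*)$, then $f^*\omega=0$, so contraction with $\omega$ vanishes on the image of $f_*$. By Stokes' theorem, the formula
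$$
\langle\sigma[(l,e)],[\omega]\rangle=\int_X e\contr\omega^{n+1,n-1}
$$
therefore gives a well-defined pairing between $H^2(\Cf)$ and $H^{n-1}(Y,\Omega_Y^{n+1})$. This defines $\sigma$.

We now recall the Dolbeault description of the obstructions \cite{Horikawa,Clemens}. A \emph{pair} $(\xi,\Phi)$ over $A\in\Art$ consists of the following data:
\begin{itemize}
\item an element $\xi\in A_X^{0,1}(\Theta_X)\otimes\m_A$;
\item a differentiable section $\Phi$ of the bundle over $X$ whose fibre at $x$ is the set of morphisms $\Spec A\to Y$ supported at $f(x)$.
\end{itemize}
In holomorphic coordinates $y_j$ on $Y$, the section $\Phi$ has components $\Phi_j=f_j+a_j$, with $a_j\in\shA_X^0\otimes\m_A$. The \emph{defect} of the pair has components
$$
e_j=\debar\Phi_j-\xi\contr\de\Phi_j\in\shA_X^{0,1}\otimes\m_A .
$$
The pair is \emph{integrable} if both its defect and $l=\debar\xi-\frac12[\xi,\xi]$ vanish.

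An integrable pair is the same as a deformation of $f$ together with a differentiable trivialization of its domain. Such trivializations exist, and they extend to any extension of the deformation. By partitions of unity, every pair lifts to a pair along any surjection in $\Art$.

Let $0\to J\to B\to A\to0$ be a small extension, and lift an integrable pair over $A$ to a pair over $B$. Then $l$ and $e=\sum e_j\,\de/\de y_j$ have coefficients in $J$, and $(-l,e)$ is a cocycle. Changing the lifting changes it by an arbitrary coboundary. Up to a sign convention, the class
$$
\ob=[(-l,e)]\in H^2(\Cf)\otimes J
$$
is the obstruction to lifting the deformation to $B$.

Forms can be pulled back by $\Phi$. For a differentiable function $h$ on $Y$, put
$$
\Phi^*h=\sum_\alpha\frac{a^\alpha}{\alpha!}\,f^*\Bigl(\frac{\de^\alpha h}{\de y^\alpha}\Bigr).
$$
This is the value at $\Phi$ of the holomorphic part of the Taylor series of $h$, so it does not depend on the coordinates. Since
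$$
d\Phi^*h=\sum_j\Phi^*\Bigl(\frac{\de h}{\de y_j}\Bigr)d\Phi_j+\sum_j\Phi^*\Bigl(\frac{\de h}{\de\bar y_j}\Bigr)d\bar f_j,
$$
the map $\Phi^*$ extends to a morphism of differential graded algebras $f^{-1}\shA_Y\to\shA_X\otimes A$, with $\Phi^*dy_j=d\Phi_j$ and $\Phi^*d\bar y_j=d\bar f_j$.

\begin{lem}\label{lem type}
Let $(\xi,\Phi)$ be a pair over $B$ whose defect has coefficients in an ideal $J\subset\m_B$.
\begin{enumerate}
\item For $k\ge 1$, the map $\Phi^*$ sends $F^{n+k}\shA_Y$ into $\shA_X\otimes J^k$.
\item Suppose that $\m_BJ=0$ and that the pair is integrable modulo $J$. If $\omega$ satisfies \eqref{eq Zr}, then $\langle\sigma(\ob),[\omega]\rangle=\int_X\Phi^*\omega$.
\end{enumerate}
\end{lem}

\begin{proof}
In holomorphic coordinates $x_1,\dots,x_n$ on $X$ we have
$$
d\Phi_j=\alpha_j+e_j,\qquad\text{where}\quad \alpha_j=\sum_{i=1}^n\frac{\de\Phi_j}{\de x_i}\,(dx_i+\xi\contr dx_i).
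$$
Any product of $n+1$ of the forms $\alpha_j$ is zero, which gives (1).

If $\m_BJ=0$, then $J^2=0$, so only $\omega^{n+1,n-1}$ contributes to $\Phi^*\omega$. Since $\alpha_j\equiv df_j$ modulo $\m_B$, we get
$$
d\Phi_{j_0}\wedge\dots\wedge d\Phi_{j_n}=\sum_i(-1)^ie_{j_i}\wedge df_{j_0}\wedge\dots\wedge\widehat{df_{j_i}}\wedge\dots\wedge df_{j_n}.
$$
Hence $\Phi^*\omega=e\contr\omega^{n+1,n-1}$, which gives (2).
\end{proof}

\section{Proof of the main theorem}

Let $R/I$ be the base of the semiuniversal formal deformation of $f$. Here $R=\C[[t_1,\dots,t_m]]$, with maximal ideal $\m$, and we have $m=\dim H^1(\Cf)$ and $I\subset\m^2$. The deformation is given by compatible integrable pairs over the rings $R/(I+\m^k)$.

The functor of all pairs commutes with fibre products. Hence we can lift inductively along the surjections
$$
R/\m^{k+1}\lrg R/\m^k\times_{R/(I+\m^k)}R/(I+\m^{k+1}).
$$
We obtain a pair $(\xi,\Phi)$ over $R$, that is, a compatible system of pairs over the rings $R/\m^k$, which is integrable modulo $I$. For a form $\omega$ satisfying \eqref{eq Zr}, we define its \emph{potential}
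$$
g_\omega=\int_X\Phi^*\omega\in R .
$$

\begin{prop}\label{prop potential}
Let $\omega$ satisfy \eqref{eq Zr}, with $r\ge1$.
\begin{enumerate}
\item We have $g_\omega\in I$ and $\de g_\omega/\de t_i\in I^r$ for all $i$. If $d\omega=0$, then $g_\omega=0$.
\item If $g_\omega\in\m I$, then $\langle\sigma(\ob),[\omega]\rangle=0$ for every obstruction $\ob$.
\item The ideal $I$ is generated by all the potentials together with $\dim\ker\sigma$ further elements.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{lem type}, $g_\omega\in I+\m^k$ for all $k$, so $g_\omega\in I$. Fix $i$, and for a form $\alpha$ on $Y$ put
$$
\bi(\alpha)=\sum_j\frac{\de\Phi_j}{\de t_i}\,\Phi^*\Bigl(\frac{\de}{\de y_j}\contr\alpha\Bigr).
$$
This is the derivation of degree $-1$ along $\Phi^*$ such that $\bi(dh)=\de(\Phi^*h)/\de t_i$ for all functions $h$. In particular, it is globally defined. We have
$$
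\frac{\de}{\de t_i}\Phi^*=d\,\bi+\bi\, d,
$$
because both sides are derivations along $\Phi^*$ that commute with $d$ and agree on functions. By Stokes' theorem,
$$
\frac{\de g_\omega}{\de t_i}=\int_X\bi(d\omega).
$$
The forms $(\de/\de y_j)\contr d\omega$ lie in $F^{n+r}$. By Lemma~\ref{lem type}, the integral lies in $I^r+\m^k$ for all $k$, hence in $I^r$. If $d\omega=0$, then $g_\omega$ is constant, and therefore zero.

(2) Let $0\to J\to B\to A\to 0$ be a small extension. Any deformation over $A$ is induced by a morphism $R/I\to A$, which lifts to $\psi:R\to B$. Then $\psi(I)\subset J$ and $\psi(\m I)=0$. Applying Lemma~\ref{lem type} to the pair induced by $\psi$, we find
\begin{equation}\label{eq psi}
\langle\sigma(\ob),[\omega]\rangle=\psi(g_\omega).
\end{equation}

(3) Choose $k\ge2$ with $I\cap\m^k\subset\m I$, and let $A=R/(I+\m^k)$. Then $R/(\m I+\m^k)\to A$ is a small extension with kernel $I/\m I$. Its obstruction is a linear map
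$$
\rho:H^2(\Cf)^\vee\lrg I/\m I.
$$
We claim that $\rho$ is surjective. Otherwise its image lies in a hyperplane $I'/\m I$, and the deformation lifts to $A'=R/(I'+\m^k)$. By versality, the projection $R/I\to A$ lifts to $A'$. The lifting is surjective, since $I\subset\m^2$, and it factors through $A$. This is impossible, because $\dim A'>\dim A$.

By \eqref{eq psi}, $\rho(\sigma^\vee[\omega])$ is the class of $g_\omega$. The image of $\sigma^\vee$ has codimension $\dim\ker\sigma$, so (3) follows from Nakayama's lemma.
\end{proof}

We write $\overline{K}$ for the integral closure of an ideal $K\subset R$. We use the following facts from \cite{HS}.
\begin{enumerate}
\item[(a)] We have $g\in\overline K$ if and only if $v(g)\ge v(K)$ for every discrete valuation $v$ centred at $\m$ (Section~6.8).
\item[(b)] Every $g\in\m$ is integral over $(t_1\,\de g/\de t_1,\dots,t_m\,\de g/\de t_m)$ (Section~7.1).
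\item[(c)] A nonzero ideal $I\subset\m$ contains a minimal reduction $Q$. It satisfies $\overline Q=\overline I$, it is generated by $\ell$ elements, and $\bigoplus_k Q^k/\m Q^k$ is a polynomial ring in $\ell$ variables. The number $\ell$, called the analytic spread of $I$, is at most $m$. It is also at most the number of generators of any ideal $K\subset I$ with $\overline K=\overline I$ (Section~8.3).
\item[(d)] If $Q$ is generated by $\ell$ elements, then $\overline{Q^\ell}\subset Q$ (the Brian\c{c}on--Skoda theorem, Section~13.3).
\end{enumerate}

\begin{lem}\label{lem algebra}
Suppose that $I\ne0$, and let $\ell$ be its analytic spread. Then $\ell\le\min\{m,\dim\ker\sigma\}$. Moreover, if $\omega$ satisfies \eqref{eq Zr} with $r\ge\ell$, then $g_\omega\in\m I$.
\end{lem}

\begin{proof}
By (b) and Proposition~\ref{prop potential}, a form satisfying \eqref{eq Zr} has
\begin{equation}\label{eq closure}
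g_\omega\in\overline{\m I^r}.
\end{equation}
In particular, $I\subset K+\overline{\m I}$ for an ideal $K\subset I$ with $\dim\ker\sigma$ generators. For a valuation $v$ centred at $\m$ we have $v(\m I)>v(I)$, and so $v(K)=v(I)$. Thus $\overline K=\overline I$, and the first assertion follows from (c).

Now let $r\ge\ell$, and let $Q$ be a minimal reduction of $I$. By \eqref{eq closure} and (d),
$$
g_\omega\in\overline{\m Q^r}\subset Q\cap\overline{\m Q}.
$$
An equation of integral dependence over $\m Q$, of degree $k$, then gives $g_\omega^k\in\m Q^k$. Since $\bigoplus_k Q^k/\m Q^k$ is reduced, $g_\omega\in\m Q\subset\m I$.
\end{proof}

\begin{teo}\label{teo main}
Let $f:X\to Y$ be a holomorphic map of compact complex manifolds, and let
$$
r=\min\{n+1,\ p,\ \lfloor\dim Y/2\rfloor,\ \dim H^1(\Cf),\ \dim\ker\sigma\}.
$$
Then $\sigma_r$ annihilates all obstructions to deforming $f$ with fixed codomain.
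\end{teo}

\begin{proof}
If $n=0$ or $p\le0$, the target of $\sigma$ is zero. Assume that $n,p\ge1$, replace $r$ by $\max\{r,1\}$, and let $\omega$ satisfy \eqref{eq Zr}. By Proposition~\ref{prop potential}, it is enough to show that $g_\omega\in\m I$. This is clear if $I=0$. Otherwise, it follows from Lemma~\ref{lem algebra} when $r\ge\dim H^1(\Cf)$ or $r\ge\dim\ker\sigma$.

In the remaining cases we show that $d\omega=0$, so that $g_\omega=0$. If $r\ge n+1$ or $r\ge p$, then $F^{n+1+r}A_Y^{2n+1}=0$. The inequality $\lfloor\dim Y/2\rfloor<\min\{n+1,p\}$ holds only when $\dim Y=2n+1$. In that case $r=n$, and $d\omega$ has type $(2n+1,0)$. Stokes' theorem gives $\int_Yd\omega\wedge d\bar\omega=0$, and so $d\omega=0$.
\end{proof}

\begin{cor}\label{cor all}
The map $\sigma$ annihilates all obstructions in each of the following cases:
\begin{enumerate}
\item the differentials $d_1,\dots,d_{r-1}$ of $Y$ vanish in bidegree $(n+1,n-1)$, with $r$ as in Theorem~\ref{teo main};
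\item $n=0$, or $p\le1$, or $\dim Y\le3$;
\item $\dim\ker\sigma\le1$;
\item $I$ is generated by a regular sequence, or by polynomials that are homogeneous for positive weights of the variables.
\end{enumerate}
\end{cor}

\begin{proof}
In the first three cases $\sigma_r=\sigma$. If $I$ is generated by a regular sequence, then $\bigoplus_k I^k/\m I^k$ is reduced. As in Lemma~\ref{lem algebra}, we get $g_\omega\in I\cap\overline{\m I}=\m I$. In the homogeneous case, the Euler derivation acts invertibly on $I/\m I$, and it sends $g_\omega$ into $\m I$ by Proposition~\ref{prop potential}.
\end{proof}

\section{A curve and a surface in a compact fourfold}

To prove Theorem~B, we first construct an obstruction that is detected by a meromorphic $2$-form on a projective threefold. We then remove the poles of the form at the cost of one dimension.

We begin with a residue potential, of the kind used for rational curves in threefolds in \cite{Ferrari}. Give the variables $u,a,b$ the weights $1,2,3$. In $\C[a,b]((u^{-1}))$, put
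$$
v=u\,(1+au^{-2}+bu^{-3})^{1/3},\qquad x=v^3=u^3+au+b,\qquad y=v^7+v^8 .
$$
Let $G=\frac3{10}v^{10}+\frac3{11}v^{11}$, so that $dG=y\,dx$. Write $\Res$ for the coefficient of $u^{-1}du$, and let $y_j$ be the coefficient of $u^{-j}$ in $y$. We define
$$
W=\Res\, G\,du\in\C[a,b],\qquad B_1=\C[[a,b]]/(W_a,W_b),
$$
where $W_a$ and $W_b$ are the partial derivatives of $W$. Let $\m_1$ be the maximal ideal of $B_1$.

\begin{lem}\label{lem W}
All monomials of weight at least $13$ vanish in $B_1$; in particular, $\m_1^7=0$. Moreover, in $B_1$ we have $W\ne0$, $W^2=0$, and $\m_1y_j=0$ for all $j\ge1$.
\end{lem}

\begin{proof}
The binomial series gives $W=W_{11}+W_{12}$, where
$$
W_{11}=\tfrac7{243}\,(6ab^3-a^4b),\qquad W_{12}=\tfrac2{2187}\,(135b^4-90a^3b^2+2a^6)
$$
have weights $11$ and $12$. Up to constants, the partial derivatives of $W_{11}$ are
$$
3b^3-2a^3b\qquad\text{and}\qquad 18ab^2-a^4 .
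$$
They form a regular sequence, so they generate the ideal of lowest weight forms of $(W_a,W_b)$. Their weights are $9$ and $8$, so the graded quotient has top weight $9+8-2-3=12$. This proves the first assertion, and also that $W^2=0$.

In weight $12$, the graded ideal is spanned by $3b^4-2a^3b^2$ and $18a^3b^2-a^6$. The linear form
$$
b^4\mapsto2,\qquad a^3b^2\mapsto3,\qquad a^6\mapsto54
$$
kills both, and takes the value $108$ on $135b^4-90a^3b^2+2a^6$. Hence $W_{12}\ne0$ in $B_1$. Euler's identity $2aW_a+3bW_b=11W+W_{12}$ now shows that $W\ne0$ in $B_1$.

Differentiating $G$ with respect to $b$ and $a$ gives $W_b=y_1$ and $W_a=y_2$. Also, $3y_3+ay_1=\Res\, dG=0$. Thus $y_1=y_2=y_3=0$ in $B_1$. For $j\ge4$, all terms of $y_j$ have weight at least $7+j\ge11$, and so $\m_1y_j=0$.
\end{proof}

Next we take several copies of this local picture, and impose that all sums over the copies vanish. Let $B_2=B_1^{\otimes6}$, with maximal ideal $\m_2$. For $h\in B_1$, let $h^{(j)}\in B_2$ be its image under the $j$-th inclusion. Let $J_2\subset B_2$ be the ideal generated by the elements
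$$
\pi(h)=\sum_{j=1}^6h^{(j)}\quad(h\in\m_1),\qquad\qquad c^{(j)}\quad(c\in B_1,\ \m_1c=0,\ 1\le j\le6).
$$
Put $B=B_2/\m_2J_2$ and $J=J_2/\m_2J_2$. Then $B\to B/J$ is a small extension.

\begin{lem}\label{lem sums}
The element $\pi(W)$ is nonzero in $J$.
\end{lem}

\begin{proof}
Choose a linear form $\tau$ on $\m_1$ with $\tau(W)=1$. The space $\m_2$ is the direct sum of the spaces $\m_1^{\otimes K}$, for $\emptyset\ne K\subset\{1,\dots,6\}$. We can therefore define a linear form $\lambda$ on $\m_2$ by
$$
\lambda(\mu)=c_k\,\tau(h_1\cdots h_k),\qquad c_k=(-1)^k(k-1)!\,(6-k)!,
$$
for $\mu=h_1^{(j_1)}\cdots h_k^{(j_k)}$ with $j_1<\dots<j_k$ and $h_i\in\m_1$.

If $\m_1c=0$, then clearly $\lambda(c^{(j)}\mu)=0$. For $h\in\m_1$ and $k\le5$, we have
$$
\lambda(\pi(h)\mu)=\bigl(kc_k+(6-k)c_{k+1}\bigr)\,\tau(hh_1\cdots h_k)=0 .
$$
For $k=6$, the left-hand side vanishes because $\m_1^7=0$. Thus $\lambda(\m_2J_2)=0$, whereas $\lambda(\pi(W))=6c_1\ne0$.
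\end{proof}

Over $B_1$, the series $v$ is a Laurent polynomial in $u+u^{-1}\m_1[u^{-1}]$. It defines an automorphism of $\C^*\times\Spec B_1$, whose inverse $u(v)$ lies in $v+v^{-1}\m_1[v^{-1}]$. The coefficient of $v^{-k}$ in $u(v)$ has weight $k+1$. Let $v_j(u)$ and $u_j(v)$ be the images over $B$ of these Laurent polynomials under the $j$-th inclusion. Then
$$
\Pi(v)=\sum_{j=1}^6\,(u_j(v)-v)
$$
has coefficients in $J$ and a pole of order at most $11$. Residues are invariant under the substitutions $v=v_j(u)$, and therefore
\begin{equation}\label{eq residue}
\Res_{v=0}\Pi\,dG=\sum_{j=1}^6\Res_{u=0}\,u\,dG(v_j(u))=-\pi(W)\ne0 .
\end{equation}

We now pass to a global situation. From here on, $x$, $y$ and $v$ denote coordinates. Let $\Sigma$ be the smooth projective curve $q^2=1+x^{10}$. The forms $x^k\,dx/q$ are holomorphic on $\Sigma$ for $0\le k\le3$. On the affine surface $\{q^2=1+x^{10}\}\times\C_y$, consider
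$$
t=y^3-3x^5y-x^7-x^8,\qquad\gamma=\frac{y\,dx}{q}.
$$
Let $S$ be a smooth projective compactification of this surface such that $t:S\to\PP^1$ and the projection $S\to\Sigma$ are holomorphic. The function $y$ is integral over $\C[x,t]$, and $y/x^3$ is integral over $\C[x^{-1},t]$. Hence \emph{$\gamma$ is holomorphic on $\{t\ne\infty\}\subset S$.}

Let $\Sigma'$ be the smooth projective curve $q^2=1+v^{30}$, and let $o\in\Sigma'$ be the point $v=0$, $q=1$. The formulas $x=v^3$ and $y=v^7+v^8$ define a map $\nu:\Sigma'\to S$. It is birational onto its image, which lies in $\{t=0\}$. The point $o$ is the only preimage of $\nu(o)$, and $(x,y)$ are coordinates at $\nu(o)$. After resolving the other singular points of $\nu(\Sigma')$ by blowing up $S$, we may assume that $\nu$ is injective and is an immersion away from $o$. We denote by $z$ the coordinate on $E$.

\begin{lem}\label{lem curve}
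There are a smooth connected projective curve $C$, an embedding $f_0:C\to S\times E$ with image in $\{t=0\}$, and a pair over $B$ for $f_0$, whose defect $e$ has coefficients in $J$ and satisfies
$$
\int_Ce\contr(\gamma\wedge dz)\ne0 .
$$
\end{lem}

\begin{proof}
\emph{The curve.} Put $z_j=u_j(v)$ for $1\le j\le6$, and $z_0=-6v-\Pi(v)$. Then $\sum_{j=0}^6z_j=0$. Choose $\varepsilon_0,\dots,\varepsilon_6\in\C$ with distinct images in $E$, and let $\mathcal M=\shO_E(\sum\varepsilon_j)$. Let $\vartheta$ be the Weierstrass sigma function of $\Z[i]$. Since $\sum z_j=0$, the product
$$
s'=\prod_{j=0}^6\vartheta(z-\varepsilon_j-z_j)
$$
has the same factors of automorphy as $\prod\vartheta(z-\varepsilon_j)$. So $s'$ belongs to $H^0(E,\mathcal M)\otimes\C\{v\}[v^{-1}]\otimes B$, and it has no pole modulo $\m_B$.

Fix a large integer $K$. Choose a line bundle $\mathcal N$ on $\Sigma'$, trivialized near $o$, such that $\mathcal N(-Ko)$ is very ample and nonspecial. Then there is a meromorphic section $s$ of $(\mathcal N\boxtimes\mathcal M)\otimes B$ on $\Sigma'\times E$, with poles only along $\{o\}\times E$, such that $s\equiv s'$ modulo $v^K$.

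The reduction of $s$ modulo $\m_B$ is holomorphic; let $C$ be its divisor. It meets $\{o\}\times E$ transversally at the seven points $o_j=(o,\varepsilon_j)$. We are free to add to $s$ any section of $\mathcal N(-Ko)\boxtimes\mathcal M$. By Bertini's theorem we may therefore take $C$ smooth. It is connected because it is ample. We have $dz\ne0$ on $C$ at each $o_j$, so $f_0=(\nu\times\mathrm{id})|_C$ is an embedding.

\emph{The deformation.} The equation $s=0$ defines a deformation $C_B^\circ\subset\Sigma'\times E\times\Spec B$ of $C\setminus\{o_0,\dots,o_6\}$. On a punctured disc around $o_j$, it is a graph
$$
z=\varepsilon_j+z_j(v)+\delta_j(v),\qquad\delta_j\in v^{K-K_0}\,\C\{v\}\otimes B,
$$
where $K_0$ does not depend on $K$. To see this, substitute $z=\varepsilon_j+z_j+\delta$. Then $s'=\delta U$, with $U$ a unit of $\C\{v,\delta\}[v^{-1}]\otimes B$. Hence $s/U-\delta$ lies in $v^{K-K_0}\C\{v,\delta\}\otimes B$, and the implicit function theorem applies.

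We complete $C_B^\circ$ to a deformation $C_B$ of $C$ by gluing in trivial deformations of discs with coordinate $u$. At $o_j$ with $j\ge1$ we glue by $v=v_j(u)$, and at $o_0$ we glue by $v=u$. For $K$ large, the functions $\delta_j(v_j(u))$ are holomorphic at $u=0$.

Consider the morphism $\Psi:C_B^\circ\to S\times E$ induced by $\nu\times\mathrm{id}$. At $o_j$ with $j\ge1$, its components
$$
x=u^3+a^{(j)}u+b^{(j)},\qquad z=\varepsilon_j+u+\delta_j(v_j(u))
$$
are holomorphic, and $y$ has polar part $P_j=\sum_{k\ge1}y_k^{(j)}u^{-k}$. At $o_0$, the components $x$ and $y$ are holomorphic, and $z$ has polar part $-\Pi$. All these polar parts have coefficients in $J$, by Lemma~\ref{lem W} and the definition of $J$.

\emph{The defect.} Let $\xi$ describe $C_B$. Choose cut-off functions $\chi_j$ supported in the discs and equal to $1$ near $o_j$. Define $\Phi$ from $\Psi$ by replacing $y$ with $y-\chi_jP_j$ near $o_j$ for $j\ge1$, and $z$ with $z+\chi_0\Pi$ near $o_0$. Then $(\xi,\Phi)$ is a pair over $B$ on the whole of $C$. Since $\m_BJ=0$, its defect is
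$$
e=\Pi\,\debar\chi_0\,\frac{\de}{\de z}-\sum_{j=1}^6P_j\,\debar\chi_j\,\frac{\de}{\de y}.
$$
The contraction of $\de/\de y$ with $\gamma\wedge dz$ is zero, and near $o_0$ we have $f_0^*\gamma=(1+v^{30})^{-1/2}dG$. Therefore
$$
\int_Ce\contr(\gamma\wedge dz)=\pm2\pi i\,\Res_{v=0}\Pi\,f_0^*\gamma=\pm2\pi i\,\Res_{v=0}\Pi\,dG,
$$
which is nonzero by \eqref{eq residue}.
\end{proof}

To remove the poles of $\gamma$ we use a flat torus bundle. Let $\Gamma$ be a torsion-free subgroup of finite index in
$$
\left\{\begin{pmatrix}\alpha&3\beta\\ \bar\beta&\bar\alpha\end{pmatrix}\ \middle|\ \alpha,\beta\in\Z[i],\ |\alpha|^2-3|\beta|^2=1\right\}\subset SL_2(\Z[i]).
$$
The latter is the group of units of norm one of an order in the indefinite division quaternion algebra $(-1,3)_{\mathbb Q}$. Hence $\Gamma$ acts freely and properly discontinuously on the disc $\mathbb D=\{|w|^2<3\}$ by M\"obius transformations, and $M=\mathbb D/\Gamma$ is compact \cite[Chapter~5]{Katok}. Let $L$ be the line bundle on $M$ with factor of automorphy $\bar\beta w+\bar\alpha$. Its square is the canonical bundle, so $L$ is ample.

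The group $\Gamma$ also acts linearly on $E^2$, with coordinates $(z_1,z_2)$. Let $V=(\mathbb D\times E^2)/\Gamma\to M$ be the resulting torus bundle. The vector $(3\bar z_2,\bar z_1)$ transforms by the same matrices as $(z_1,z_2)$. It follows that the $\debar$-closed forms
$$
\eta_1=dz_1-w\,dz_2,\qquad\eta_2=dz_1\wedge dz_2\wedge(3\,d\bar z_2-w\,d\bar z_1)
$$
are both multiplied by $(\bar\beta w+\bar\alpha)^{-1}$ under $\Gamma$. Thus they are forms on $V$ with values in $L^{-1}$.

\begin{lem}\label{lem fourfold}
There are a compact complex fourfold $Y$, an open embedding $\{|t|<\epsilon\}\times E^2\subset Y$ and $\debar$-closed forms $\omega_1\in A_Y^{2,0}$ and $\omega_2\in A_Y^{3,1}$ such that, at the points of $\{t=0\}\times E^2$,
$$
\omega_1=\gamma\wedge dz_1,\qquad\omega_2=3\,\gamma\wedge dz_1\wedge dz_2\wedge d\bar z_2 .
$$
\end{lem}

\begin{proof}
Choose $k\ge1$ such that $t^{-k}\gamma$ is holomorphic near $\{t=\infty\}$. Choose $N$ such that $L^N$ is very ample, and sections $\phi_0,\phi_1$ of $L^N$ with
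$$
\phi_0(0)=\phi_1(0)=1,\qquad(\phi_1/\phi_0)'(0)\ne0 .
$$
Consider the germs at $w=0$ given by
$$
\phi=\phi_0^{1/N},\qquad t=(\phi_1/\phi_0)^{1/(Nk)}-1,
$$
with $\phi(0)=1$ and $t(0)=0$. They become single valued on a finite branched cover $M'\to M$, which is unramified at the corresponding point $0\in M'$. The function $t$ is a local coordinate at this point. Both $\phi$ and $(1+t)^k\phi$ are holomorphic sections of the pull-back of $L$ to $M'$, because their $N$-th powers are $\phi_0$ and $\phi_1$.

Near the fibre over $0\in M'$, the product $S\times_{\PP^1}M'$ is isomorphic to $\{|t|<\epsilon\}\subset S$. Let $S'$ be a desingularization of the union of the components meeting this fibre, which leaves a neighbourhood of the fibre unchanged. The fibres of $t:S\to\PP^1$ are connected, since the reduced affine fibre over $0$ is the irreducible curve parametrized by $\nu$ and the affine surface is finite and flat over $\{q^2=1+x^{10}\}\times\C_t$. So $S'$ is connected.

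The $L$-valued form $\phi\gamma$ is holomorphic on all of $S'$. This is clear where $t\ne\infty$, and near $t=\infty$ it is the product of $(1+t)^k\phi$ and $(1+t)^{-k}\gamma$. We take
$$
Y=S'\times_MV,\qquad\omega_1=\phi\gamma\wedge\eta_1,\qquad\omega_2=\phi\gamma\wedge\eta_2 .
$$
Over $0\in M'$ we have $\phi=1$ and $w=0$, which gives the stated formulas.
\end{proof}

\begin{teo}\label{teo range}
The map $\sigma$ annihilates all obstructions, for every holomorphic map from a compact complex $n$-fold to a compact complex $(n+p)$-fold, if and only if $n=0$, or $p\le1$, or $n+p\le3$. In all other cases there is a counterexample in which $f$ is an embedding and $X$ is projective.
\end{teo}

\begin{proof}
One implication is Corollary~\ref{cor all}. For the other, take $C$ and $Y$ as in Lemmas \ref{lem curve} and~\ref{lem fourfold}, and consider the embeddings
$$
f_1=(f_0,0):C\lrg Y,\qquad f_2=f_0\times\mathrm{id}:C\times E\lrg Y .
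$$
The pair of Lemma~\ref{lem curve} induces pairs over $B$ for $f_1$ and $f_2$. They have $l=0$, since $\xi$ comes from a curve, and their defect is given by the same formula as $e$, with $z=z_1$. Hence they define deformations over $B/J$. The obstructions to lifting these to $B$ satisfy
\begin{align*}
\langle\sigma(\ob_1),[\omega_1]\rangle&=\int_Ce\contr(\gamma\wedge dz)\ne0,\\
\langle\sigma(\ob_2),[\omega_2]\rangle&=3\int_Ce\contr(\gamma\wedge dz)\int_Edz_2\wedge d\bar z_2\ne0 .
\end{align*}
This settles the cases $(n,p)=(1,3)$ and $(2,2)$.

Suppose that $(f,\omega)$ is a counterexample for $(n,p)$. Then $(f,0):X\to Y\times E$, with the pull-back of $\omega$, is one for $(n,p+1)$. Similarly, $f\times\mathrm{id}:X\times E\to Y\times E$, with $\omega\wedge dz\wedge d\bar z$, is one for $(n+1,p)$. In this way we reach all pairs with $n\ge1$, $p\ge2$ and $n+p\ge4$.
\end{proof}

\section{The higher pages}

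For Theorem~C we need a minimal generator of an ideal $I$ whose derivatives lie in $I^n$. We obtain it by substituting sums of copies of $W$ for the variables, repeatedly. This kind of substitution is due to O.~Gabber, who used it to construct nonreduced formally unramified algebras; see \cite{MS}.

For a polynomial map $s:\C^m\to\C^N$ with $s(0)=0$, let $\fa=(\zeta-s(t))\subset\C[t,\zeta]$ be the ideal of its graph. Let $(s)\subset\C[[t]]$ be the ideal generated by its components, and let $\m=(t_1,\dots,t_m)$.

\begin{lem}\label{lem H}
For every $r\ge0$ there are such a map $s$ and a polynomial $H(t,\zeta)$, with $H(0,0)=0$, such that:
\begin{enumerate}
\item $\C[[t]]/(s)$ is Artinian and $H(t,0)\notin(s)$;
\item $\de H/\de t_i\in\fa^r$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
For $r=0$, take $s=t^2$ and $H=t$. Suppose that $(s,H)$ works for $r$, and choose $K\ge2$ with $t_i^K\in(s)$ for all $i$.

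Let $U$ be the sum of $K-1$ copies of $W$ in separate variables. Its Milnor algebra is $B_1^{\otimes(K-1)}$, and there $U^{K-1}\ne0=U^K$ by Lemma~\ref{lem W}. So $T\mapsto U$ embeds $\C[T]/(T^K)$ in this algebra. The embedding splits as a map of modules, because $\C[T]/(T^K)$ is self-injective.

Take $m$ sets of variables $x=(x^1,\dots,x^m)$. We tensor $m$ copies of this split embedding and change base to $\C[[t]]/(s)$. It follows that $t_i\mapsto U(x^i)$ embeds $\C[[t]]/(s)$ in the Artinian algebra
$$
A'=\C[[x]]\big/\bigl(s(U(x^1),\dots,U(x^m)),\ \nabla U(x^1),\dots,\nabla U(x^m)\bigr).
$$
Introduce variables $\eta=(\eta^1,\dots,\eta^m)$ dual to $x$, and put
$$
\hat t_i=U(x^i)-x^i\cdot\eta^i,\qquad H'(x,\zeta,\eta)=H(\hat t,\zeta).
$$
The ideal
$$
\fa'=\bigl(\zeta-s(\hat t\,),\ \eta^1-\nabla U(x^1),\dots,\eta^m-\nabla U(x^m)\bigr)
$$
defines the graph of a polynomial map $s'(x)$ with $s'(0)=0$. Setting $\zeta=0$ and $\eta=0$, we see that $\C[[x]]/(s')=A'$, and that $H'(x,0,0)$ is the image of $H(t,0)$ in $A'$. This gives (1). Finally,
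$$
\nabla_{x^i}H'=\frac{\de H}{\de t_i}(\hat t,\zeta)\,\bigl(\nabla U(x^i)-\eta^i\bigr)
$$
has components in $(\fa')^{r+1}$, which gives (2).
\end{proof}

Apply the lemma with $r=n$, and let $g=H(t,0)$. We modify the data in two steps. First, we add to $s$ the components $t_i^K$, with $K$ so large that $(s)$ does not change. Next, we add the component $H(t,s(t))$, and subtract the corresponding new variable from $H$.

We keep the names $s$, $N$, $H$ and $\fa$ for the new data. The new ideal $I=(s)$ is generated by the old one and $g$, so $g\notin\m I$ by Nakayama's lemma. We now have
\begin{equation}\label{eq H}
H\in\fa,\qquad\frac{\de H}{\de t_i}\in\fa^n,\qquad|t_i|\le1+|s(t)| .
\end{equation}
Put $c_k=(\de H/\de\zeta_k)(0,0)$. Since $H\in\fa$, we have $g\equiv-\sum c_ks_k$ modulo $\m I$. Therefore
\begin{equation}\label{eq minimal}
\sum_{k=1}^Nc_ks_k\notin\m I .
\end{equation}

To realize the equations $s_k$ geometrically, we use a family of tori of the type introduced by A.~Blanchard \cite{Blanchard}. For $[\zeta]\in\PP^N$, consider the real linear isomorphism
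$$
\C^{N+1}\lrg(\C^{N+1}/\C\zeta)\oplus(\C\zeta)^\vee,\qquad z\longmapsto\Bigl(z\bmod\zeta,\ \ \zeta\mapsto\sum_{k=0}^N\bar z_k\zeta_k\Bigr).
$$
For fixed $z$, the image is a holomorphic section of $\Theta_{\PP^N}(-1)\oplus\shO(1)$. Dividing by $\Z[i]^{N+1}$, we get a complex structure on $\PP^N\times\mathbb T$, where $\mathbb T$ is the real torus $\C^{N+1}/\Z[i]^{N+1}$. On the chart $\zeta_0=1$, holomorphic coordinates are
$$
\zeta_k,\qquad u_k=z_k-\zeta_kz_0\quad(1\le k\le N),\qquad u_0=\bar z_0+\sum_{k\ge1}\zeta_k\bar z_k .
$$
In particular, the forms $dz_k-\zeta_k\,dz_0$ have type $(1,0)$.

Let $\PP^N\times\mathbb T^n$ be the $n$-th fibre power of this family. For an affine function $l=l_0+\sum_{k\ge 1} l_k\zeta_k$, let $l^{(a)}=\sum_{k\ge0}l_k\,dz_k^{(a)}$ be the corresponding form on the $a$-th factor. We define a linear map $\Lambda$, from polynomials in $\zeta_1,\dots,\zeta_N$ of degree at most $n$ to constant $n$-forms on $\mathbb T^n$, by
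$$
\Lambda(l^n)=l^{(1)}\wedge\dots\wedge l^{(n)} .
$$
By polarization, it has the following property.
\begin{itemize}
\item[$(*)$] If a polynomial $Q$ vanishes to order $j$ at a point of $\C^N$, then $\Lambda(Q)$ lies in $F^j$ at all points of the fibre over it.
\end{itemize}

\begin{teo}\label{teo pages}
For every $n\ge1$ there are a compact complex manifold $Y$ and an embedding $f:E^n\to Y$ such that $\sigma_n$ does not annihilate all obstructions.
\end{teo}

\begin{proof}
\emph{The manifold.} Let $M=\mathbb D/\Gamma$ and $L$ be as in the previous section. Choose a meromorphic function $\rho$ on $M$ with a simple zero at $w=0$, and let $\Delta\subset M$ be the set of its poles and critical points. The functions $\zeta_k=\rho(w_k)$ are local coordinates on $(M\setminus\Delta)^N$.

The variety
$$
\{(t,w)\in\C^m\times(M\setminus\Delta)^N\mid s_k(t)=\rho(w_k)\text{ for all }k\}
$$
is \'etale over $\C^m$. Let $P$ be a smooth projective compactification of its component through the origin, such that $w:P\to M^N$ and $[1:s]:P\to\PP^N$ are holomorphic. By pull-back we get a complex structure on $P\times\mathbb T^n$.

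For $d$ large, choose $\phi\in H^0(M,L^d)$ with $\phi(0)=1$ that vanishes to high order on $\Delta$. The group $\Gamma^N$ acts on the lattice $((\Z[i]^2)^{\otimes d})^{\otimes N}$. This gives a flat bundle $V'\to M^N$ whose fibre is a power of $E$, with coordinates $y_\mu$. The linear form
$$
\bigotimes_{k=1}^N\phi(w_k)\,(z_1-w_kz_2)^{\otimes d}=\sum_\mu\psi_\mu(w)\,y_\mu
$$
is invariant under $\Gamma^N$. So $\sum\psi_\mu\,dy_\mu$ is a holomorphic $1$-form on $V'$. We number the coordinates so that it equals $dy_1$ over $w=0$. Put
$$
Y=\bigl((P\times\mathbb T^n)\times_{M^N}V'\bigr)\times E^{n-1},
$$
and let $\theta$ be the standard holomorphic $(n-1)$-form on the last factor.

\emph{The form.} Regard $\psi_\mu$ locally as a function of $\zeta$. Let $Q_\mu$ be the Taylor polynomial
$$
Q_\mu=\sum_{|\alpha|\le n}\frac1{\alpha!}\,\frac{\de^\alpha(H\psi_\mu)}{\de\zeta^\alpha}(t,s(t))\,(\zeta-s(t))^\alpha .
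$$
We claim that its coefficients, as a polynomial in $\zeta$, extend holomorphically over all of $P$. By \eqref{eq H}, the functions $t_i$ and $s_k$ are bounded by $1+\sum|\rho(w_k)|$. Each derivative $\de/\de\zeta_k$ lowers the order of vanishing along $\{w_k\in\Delta\}$ by a bounded amount. Hence the coefficients are locally bounded, provided that the order of vanishing of $\phi$ on $\Delta$ is large enough in terms of $H$, $n$ and $\rho$. This proves the claim.

The transition functions of $V'$ are constant, so
$$
\omega=\sum_\mu\Lambda(Q_\mu)\wedge dy_\mu\wedge\theta
$$
is a global $2n$-form on $Y$. We have $H\psi_\mu-Q_\mu\in\fa^{n+1}$. Thus \eqref{eq H} gives $Q_\mu\in\fa$ and $\de Q_\mu/\de t_i\in\fa^n$. By $(*)$, we get $\omega\in F^{n+1}$ and
$$
d\omega=\sum_{i,\mu}dt_i\wedge\Lambda\Bigl(\frac{\de Q_\mu}{\de t_i}\Bigr)\wedge dy_\mu\wedge\theta\in F^{2n+1}.
$$
This holds on a dense open set, hence everywhere. Therefore $[\omega]\in Z_n$.

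\emph{The obstruction.} For $t$ near the origin of $P$, let $\Phi_t$ be the map from $X=E^n$ to the fibre of $Y$ over $t$ given by
$$
z^{(a)}=(\bar x_a,0,\dots,0),\qquad y=(x_1,0,\dots,0),\qquad(x_2,\dots,x_n)\in E^{n-1}.
$$
In holomorphic coordinates, $u_0^{(a)}=x_a$ and $u_k^{(a)}=-s_k(t)\bar x_a$ for $k\ge1$. So $f=\Phi_0$ is a holomorphic embedding, and $\Phi_t$ depends holomorphically on $t$. Together with $\xi=0$, it defines a pair over $\C[[t]]/\m I$, with defect
$$
e=-\sum_{a=1}^n\sum_{k=1}^Ns_k\,d\bar x_a\,\frac{\de}{\de u_k^{(a)}} .
$$
This pair is integrable modulo $I$. Let $\ob$ be the resulting obstruction, with coefficients in $I/\m I$.

At $t=0$ we have $\sum Q_\mu\,dy_\mu=\sum c_k\zeta_k\,dy_1$, up to terms of degree at least $2$ in $\zeta$. By $(*)$, those terms contribute only to $F^{n+2}$. Moreover,
$$
\Lambda(\zeta_k)=\frac1n\sum_{a=1}^ndz_0^{(1)}\wedge\dots\wedge dz_k^{(a)}\wedge\dots\wedge dz_0^{(n)} .
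$$
Contraction with $e$ replaces $dz_k^{(a)}$ by $-s_k\,d\bar x_a$, and so
$$
\langle\sigma(\ob),[\omega]\rangle=-\Bigl(\sum_kc_ks_k\Bigr)\int_{E^n}d\bar x_1\wedge\dots\wedge d\bar x_n\wedge dx_1\wedge\dots\wedge dx_n .
$$
This is nonzero in $I/\m I$ by \eqref{eq minimal}.
\end{proof}

\end{document}
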